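\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,scale={0.73,0.75},marginratio={1:1}]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\title[Pinning of interacting random walks]{Pinning and metastability of random walks with asymmetric interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the $N$ random walks of Andreis, Asselah and Dai Pra, which drift away from the origin and are pulled back by the particles below them. For every positive drift, the lattice pins the system on a whole interval of interaction strengths around the ergodicity threshold. Inside this interval the cloud of particles moves at speed $e^{-N\Delta+o(N)}$, and we identify the barrier $\Delta$. Outside, its speed is of order one. The critical value of the mean field limit is strictly smaller than the limit of the critical values of the particle systems. We also obtain convergence of the nonlinear process from every initial law, a necessary and sufficient condition for time-uniform propagation of chaos, and an infinite sequence of first order transitions in equilibrium.
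\end{abstract}

\maketitle

\section{Introduction}

We describe the long time behavior of a large cloud of random walks that a drift pushes towards infinity and an interaction holds back. The system is the \emph{small jump model} of Andreis, Asselah and Dai Pra \cite{AAD}. Fix $\delta>0$ and $\lambda>0$. There are $N\ge2$ particles on $\N=\{0,1,\dots\}$, and $F^N_t(x)$ is the fraction of them at or to the left of $x$ at time $t$. A particle at $x$ moves to
\begin{equation}\label{model}
\begin{array}{ll}
x+1&\text{with rate }1+\delta,\\
x-1&\text{with rate }1+\lambda F^N_t(x-1),\text{ provided }x>0 .
\end{array}
\end{equation}
As $N\to\infty$, a tagged particle follows the \emph{nonlinear process}, in which $F^N_t$ is replaced by the distribution function $F_t$ of its own law $\mu_t$.

Let $\lambda^*_N$ and $\lambda^*_\infty$ be the values of $\lambda$ above which these two processes have a stationary law. It is shown in \cite{AAD} that $\lambda_N^*\le12\delta+8\delta^2$ and $2\delta\le\lambda^*_\infty\le4\delta$. Set
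\begin{equation}\label{rho}
\rho_N=\frac{(1+\delta)^N}{\prod_{j=1}^{N-1}(1+\lambda j/N)},\qquad
w=\int_0^1\ln\frac{1+\lambda s}{1+\delta}\,ds,
\end{equation}
and let $\lambda_c$ be the value of $\lambda$ at which $w=0$. The authors of \cite{AAD} conjecture that \eqref{model} is ergodic exactly when $\rho_N<1$, and they propose $\lambda_c$ as the threshold of the nonlinear process. The criterion $\rho_N<1$ comes from detailed balance (Lemma~\ref{rev}), and it gives $\lambda_N^*\to\lambda_c$. This is only our starting point. Our subject is the relation between the limits $N\to\infty$ and $t\to\infty$, on which \cite{AAD} leaves three questions open. Does $\lambda_N^*$ converge to $\lambda^*_\infty$? Is the stationary law of the nonlinear process ever unique? Is propagation of chaos uniform in time?

The answer to the first question is negative for every $\delta>0$.

\begin{theorem}\label{thm1}
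There are numbers $2\delta\le\lambda_-<\lambda_c<\lambda_+\le3\delta$, depending on $\delta$, with the following properties.
\begin{itemize}
\item[(i)] If $\lambda\le\lambda_-$, then $F_t(x)\to0$ for every $x$ and every initial law.
\item[(ii)] If $\lambda>\lambda_-$, then for every initial law $\mu_t$ converges in total variation to a stationary law.
\item[(iii)] The number of stationary laws is infinite for $\lambda_-<\lambda\le\lambda_+$ and finite for $\lambda>\lambda_+$. It tends to infinity as $\lambda\downarrow\lambda_+$, and it is one for $\lambda>3\delta+\sqrt{2\delta}$.
\end{itemize}
In particular $\lambda^*_\infty=\lambda_-<\lim_N\lambda^*_N$.
\end{theorem}

We call $[\lambda_-,\lambda_+]$ the \emph{pinning interval}. For $\lambda_-<\lambda\le\lambda_c$ the nonlinear process always settles down, although every finite system is transient. Our main result says how the finite system escapes. Let the \emph{free system} be \eqref{model} on $\Z$, without the condition $x>0$. For a law $\mu$ on $\Z$ with finite mean and distribution function $F$, define the free energy
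\begin{equation}\label{energy}
\cE(\mu)=\sum_x\mu(x)\ln\mu(x)+\int_0^1F^{-1}(s)\ln\frac{1+\lambda s}{1+\delta}\,ds .
\end{equation}
Write $\bar F$ for the linear interpolation of $F$. For $\lambda>\delta$ and $\theta\in\mathbb R$, put
\begin{equation}\label{Phi}
\begin{gathered}
\Phi(\theta)=\min\{\cE(\mu):\bar F(\theta)=\delta/\lambda\},\\
\Delta=\begin{cases}\max_{\theta'\le\theta}\,[\Phi(\theta)-\Phi(\theta')]&\text{if }\lambda\le\lambda_c,\\
\max_{\theta'\ge\theta}\,[\Phi(\theta)-\Phi(\theta')]&\text{if }\lambda>\lambda_c.\end{cases}
\end{gathered}
\end{equation}
Since $\Phi(\theta+1)=\Phi(\theta)+w$, the function $\Phi$ is a tilted periodic potential for the position of the cloud, and $\Delta$ is the depth of its deepest well.

\begin{theorem}\label{thm2}
Almost surely, all particles of the free system have the same deterministic asymptotic speed $v_N$. It has the sign of $\ln\rho_N$.
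\begin{itemize}
\item[(i)] If $\lambda\notin[\lambda_-,\lambda_+]$, then $\liminf_N|v_N|>0$.
\item[(ii)] If $\lambda\in[\lambda_-,\lambda_+]$, then
\[
\lim_{N\to\infty}\frac1N\ln|v_N|=-\Delta,
\]
and $\Delta>0$ unless $\lambda$ is an endpoint of the interval.
\item[(iii)] If $\lambda\le\lambda_c$, the particles of \eqref{model} go to infinity at speed $v_N$. If $\lambda_c<\lambda<\lambda_+$, the spectral gap of \eqref{model} is at most $e^{-N\Delta+o(N)}$.
\end{itemize}
\end{theorem}

Together with Theorem~\ref{thm1}(iii), the next result answers the other two questions.

\begin{theorem}\label{thm3}
Let $\lambda>\lambda_-$. The nonlinear process has a unique stationary law if and only if, for every law $\mu_0$ on $\N$, the system started from independent $\mu_0$-distributed positions satisfies
\[
\lim_{N\to\infty}\ \sup_{t\ge0}\ \E\Big[\sup_x|F^N_t(x)-F_t(x)|\Big]=0 .
\]
\end{theorem}

Pinning is also visible in the stationary law $\pi^N$ of \eqref{model}. As $\lambda$ decreases to $\lambda_c$, the cloud leaves the origin in infinitely many jumps.

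\begin{theorem}\label{thm4}
There is a sequence $\lambda_1>\lambda_2>\cdots$, tending to $\lambda_c$, such that for every other $\lambda>\lambda_c$ the empirical measure under $\pi^N$ converges in probability to a law $\mu^\lambda$. The map $\lambda\mapsto\mu^\lambda$ is continuous away from the $\lambda_j$, and the mean of $\mu^\lambda$ jumps at each $\lambda_j$. As $\lambda\downarrow\lambda_c$,
\[
\sum_xx\,\mu^\lambda(x)=\frac{|\ln(\lambda-\lambda_c)|}{\ln(1+\delta)}+O(1).
\]
\end{theorem}

These phenomena are due to the piles of particles to which \cite{AAD} draws attention. For rank-based diffusions \cite{JM,JR,PP,Rey} ties play no role, so the center of mass has a constant drift and cannot be pinned. Walks with exclusion also have an explicit speed \cite{MMPW}. For deterministic bistable lattice equations, pinning is classical at weak coupling \cite{Kee}, but it can fail for particular nonlinearities \cite{HPS}; see also \cite{HM}. Metastability of mean field systems is studied in \cite{YS} on finite state spaces and in \cite{Ban,CC,Mon} for diffusions, and its relation to uniform propagation of chaos in \cite{DGPS}. Those works concern systems that are confined or live on a compact space. Theorem~\ref{thm4} is a mean field counterpart of the layering transitions of an interface above a wall \cite{DM}.

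Several tools are borrowed. The constrained minimization in \eqref{Phi} follows the idea of the Peierls--Nabarro barrier \cite{AL}. The proof that $\lambda_-<\lambda_+$ adapts Ushiki's argument against saddle connections \cite{Ush} to a map that is not invertible and has a line of fixed points. Convergence is obtained by counting sign changes, as in \cite{Mat,Smi}. The ordering of minimizers is Topkis' argument \cite{Top}, and exit times are bounded below in the usual way for reversible chains \cite{BdH}. We do not identify the limit of $v_N$ outside the pinning interval, and we do not treat the models of \cite{AAD} with larger jumps.

Section~\ref{s:model} collects the basic properties of the system. In Section~\ref{s:fronts} we construct the pinning interval, and in Section~\ref{s:pot} we relate it to $\Phi$. The theorems are proved in Sections~\ref{s:nonlin}--\ref{s:eq}.

\section{The model and its free energy}\label{s:model}

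We write $a=1+\delta$ and $b(s)=1+\lambda s$. Constants $C$ do not depend on $N$. The supremum norm is $\|\cdot\|$, the unit shift to the right is $\tau$, and $\mu\preceq\mu'$ means $F_\mu\ge F_{\mu'}$. Particles are unlabelled: a configuration $\eta$ is identified with its empirical measure. Its positions are $x_1\le\dots\le x_N$ and its center of mass is $\bar x$.

A particle crosses the bond $(x,x+1)$ to the right at rate $Na\,\eta(x)$ and to the left at rate $Nb(F(x))\,\eta(x+1)$. So each possible transition has a rate $\cL(\eta,\eta')\ge1$, and the total rate is at most $CN$. The law of the nonlinear process solves
\begin{equation}\label{mf}
\dot F_t(x)=Q_x(\mu_t),\qquad Q_x(\mu)=b(F(x))\,\mu(x+1)-a\,\mu(x),
\end{equation}
for $x\ge0$. The map $F\mapsto Q$ is Lipschitz for $\|\cdot\|$. The process $F^N_t$ solves \eqref{mf} up to martingales whose variances at time $t$ sum to at most $Ct/N$. By the inequalities of Doob and Gronwall, for each $t_0$,
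\begin{equation}\label{finite}
\E\|F^N_0-F_0\|\to0\quad\Longrightarrow\quad\E\sup_{t\le t_0}\|F^N_t-F_t\|\to0 .
\end{equation}

\subsection{Comparison and reversibility}

\begin{lemma}\label{comp}
Consider two systems with parameters $(N,\lambda)$ and $(N',\lambda')$, where $\lambda/N\ge\lambda'/N'$, reflected at sites $-\infty\le k\le k'$. Let $n(x)$ and $n'(x)$ be their numbers of particles in $(-\infty,x]$. There is a coupling that preserves the inequality $n\ge n'$. This remains true if some rightward jumps of the first system, or some leftward jumps of the second, are suppressed.
\end{lemma}

\begin{proof}
Let the two systems cross each bond in each direction simultaneously as often as possible. If $n\ge n'$ and $n(x)=n'(x)$, the first system has at most as many particles as the second at $x$, and at least as many at $x+1$. Its rate across $(x,x+1)$ is therefore no larger to the right and no smaller to the left.
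\end{proof}

\begin{lemma}\label{rev}
The free system and the system \eqref{model} are reversible for the weights
\begin{equation}\label{pi}
\pi(\eta)=\frac{N!}{\prod_x(N\eta(x))!}\ \prod_{j=1}^N\Big(\frac a{b(\frac{j-1}N)}\Big)^{x_j},
\end{equation}
which satisfy $\pi(\tau\eta)=\rho_N\pi(\eta)$. The system \eqref{model} is positive recurrent if and only if $\rho_N<1$.
\end{lemma}

\begin{proof}
Let $n_0$ and $n_1$ be the numbers of particles at $x$ and $x+1$, and let $j=NF(x)$. A jump from $x$ to $x+1$ increases $x_j$ by one. It has rate $an_0$, and the reverse jump has rate $(n_1+1)b(\frac{j-1}N)$. The quotient of these rates is the factor by which $\pi$ changes.

The multinomial coefficient lies between $1$ and $N!$. In the variables $x_1,x_2-x_1,\dots$, the remaining product is geometric with ratios $\prod_{i\ge j}a/b(\frac{i-1}N)$. As $b$ is increasing, all these ratios are less than one if and only if the first one, $\rho_N$, is.
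\end{proof}

Comparing a sum with an integral gives $\ln\rho_N>-Nw$ and
\begin{equation}\label{rhoN}
\ln\rho_N=-Nw+\tfrac12\ln(1+\lambda)+O(1/N).
\end{equation}
Thus $\inf_N\rho_N>1$ if $\lambda\le\lambda_c$, and $\rho_N\to0$ if $\lambda>\lambda_c$.

\subsection{Estimates on the weights}
Let $W(s)=\int_s^1\ln(b(y)/a)\,dy$ and $M(\mu)=\sum_x|x|\mu(x)$. Then
\begin{equation}\label{energy2}
\cE(\mu)=\sum_x\mu(x)\ln\mu(x)+\sum_{x\ge0}W(F(x))+\sum_{x<0}\big(W(F(x))-w\big),
\end{equation}
and $\cE(\tau\mu)=\cE(\mu)+w$. The function $W$ is strictly concave, with $W(0)=w$ and $W(1)=0$. If $\lambda>\delta$, its maximum is at $s^*=\delta/\lambda\in(0,1)$.

Call a set $A$ of laws with finite mean \emph{confined} if there are $\kappa>0$ and $L$ such that every $\mu\in A$ satisfies
\[
W(F(x))\ge\kappa(1-F(x))\ \text{ for }x\ge L,\qquad W(F(x))-w\ge\kappa F(x)\ \text{ for }x\le-L .
\]
Concavity gives two examples. For $\lambda>\delta$, small $\eps$ and a bounded interval $I$, the laws with $|\bar F(\theta)-s^*|\le\eps$ for some $\theta\in I$ form a confined set. For $\lambda>\lambda_c$, so do the laws on $\N$, because $W(s)\ge w(1-s)$.

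The entropy of $\mu$ is at most $\eps M(\mu)+C_\eps$ for every $\eps>0$. Hence $\cE\ge\kappa M/2-C$ on a confined set. Entropy is continuous for pointwise convergence on $\{M\le C\}$, and Fatou's lemma applies to the other sums in \eqref{energy2}. So a confined sequence $\mu_n$ with $\cE(\mu_n)$ bounded has a subsequence that converges to a law $\mu$ with $\cE(\mu)\le\liminf\cE(\mu_n)$. We refer to this property as \emph{compactness}.

\begin{lemma}\label{lap}
\emph{(i)} Let $A$ be confined and $K<\infty$. Uniformly over $B\subset A$, the total weight of the configurations in $B$ satisfies
\[
\pi(B)\le\exp\big(-N\min(K,\inf\nolimits_B\cE)+o(N)\big).
\]
\emph{(ii)} Fix $C$. Uniformly over laws with $\mu(x)\le Ce^{-|x|/C}$, and over configurations $\eta$ supported in $[-C\ln N,C\ln N]$ with $\|F_\eta-F_\mu\|\le2/N$, we have $\pi(\eta)\ge\exp(-N\cE(\mu)-o(N))$.
\end{lemma}

\begin{proof}
The logarithm of the last product in \eqref{pi} differs by at most $\lambda M(\eta)$ from $-N$ times the integral in \eqref{energy}. The usual bound on multinomial coefficients then gives $\ln\pi(\eta)\le-N\cE(\eta)+\lambda M(\eta)$. A configuration with $NM(\eta)=n$ is determined by two integer partitions of total size $n$, so there are at most $e^{C\sqrt n}$ of them. If $K'$ is large, the bound $\cE\ge\kappa M/2-C$ shows that those with $M>K'$ have total weight at most $e^{-KN}$. The others number $e^{o(N)}$. This proves (i).

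In (ii) only $O(\ln N)$ sites are occupied. Stirling's formula gives $\ln\pi(\eta)=-N\cE(\eta)+O(\ln^2N)$, and a termwise comparison in \eqref{energy2} gives $\cE(\eta)-\cE(\mu)\to0$.
\end{proof}

We write $[\mu]_N$ for the configuration obtained by rounding $F_\mu$ to the nearest multiple of $1/N$. If $\mu$ has exponential tails, part (ii) applies to it.

\section{Stationary fronts and the pinning interval}\label{s:fronts}

In the variables $u_x=1+\lambda F(x)$ and $d_x=u_{x+1}-u_x$, the equation $Q_x=0$ becomes
\begin{equation}\label{rec}
u_xd_x=a\,d_{x-1},\qquad\text{that is,}\qquad u_{x+1}=u_x+a-a\,u_{x-1}/u_x .
\end{equation}
It no longer contains $\lambda$. It says that $(u_x,d_x)$ is an orbit of the map $T$ below, whose inverse $S$ is polynomial:
\[
T(u,d)=\Big(u+d,\frac{ad}{u+d}\Big),\qquad S(u,d)=\Big(u-\frac{ud}a,\frac{ud}a\Big).
\]
If $u,d>0$, the sequence $u_x$ increases along the forward orbit. It must pass $a$, since $d_x$ does not decrease before then, and afterwards $d_x$ decays geometrically. So $u_x$ has a finite limit $R(u,d)>a$.

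\begin{lemma}\label{chart}
Let $u_*>0$ and $u_*\ne a$. Near $(u_*,0)\in\C^2$ there are holomorphic coordinates $U=u+O(d)$ and $Z=d(1+O(d))$, real at real points, in which $T(U,Z)=(U,aZ/U)$.
\end{lemma}

\begin{proof}
If $u_*>a$, the forward iterates near $(u_*,0)$ satisfy $|d_n|\le\vartheta^n|d|$ for some $\vartheta<1$. Take $U=\lim u_n$ and $Z=\lim(U/a)^nd_n=d\prod_{n\ge1}U/u_n$. Both limits are uniform. If $u_*<a$, iterate $S$ instead, and take $U=\lim u_{-n}$ and $Z=d\prod_{n\ge0}u_{-n}/U$.
\end{proof}

Locally $R=U\circ T^n$ for large $n$, so $R$ is real analytic. Let $K_-(\zeta)$ be the point near $(1,0)$ with coordinates $U=1$ and $Z=\zeta$. Extend it to all $\zeta>0$ by $K_-(a\zeta)=TK_-(\zeta)$. A \emph{front} is a strictly increasing solution of \eqref{rec} on $\Z$ with $u_{-\infty}=1$. By Lemma~\ref{chart}, the fronts are the sequences $(u_x,d_x)=K_-(a^x\zeta)$ with $\zeta>0$.

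\subsection{Monotonicity}

\begin{lemma}\label{mono}
\emph{(i)} Up to shifts, exactly one front takes a given value $p\in(1,a]$. Its next value $f(p)$ is smooth in $p$, with $f'>0$ and $f(1+)=1$. The increment $\ell(p)=f(p)-p$ satisfies $(\ln\ell)'\ge-1/a$.

\emph{(ii)} For $u\ge a$ and $d>0$ we have $\partial_uR\ge0$ and $\partial_dR>0$.
\end{lemma}

\begin{proof}
(i) Let a prime denote the derivative in $\zeta$, and put $\omega_x=u_x'-au'_{x-1}/u_x$. By \eqref{rec}, $u_{x-1}u_{x+1}-u_x^2=(a-u_{x+1})d_{x-1}$, and
\[
u'_{x+1}=\omega_x+\frac{au_{x-1}}{u_x^2}\,u_x',\qquad
\omega_{x+1}=\omega_x+\frac{a(a-u_{x+1})d_{x-1}}{u_x^2\,u_{x+1}}\,u'_x .
\]
The first coordinate of $K_-(\zeta)$ is $1+\zeta/\delta+O(\zeta^2)$. So $u'_x>0$ for very negative $x$, and $\omega_x\to0$ as $x\to-\infty$. By induction, whenever $u_x\le a$ we have $\omega_x\ge0$, $u_x'>0$ and $u'_{x+1}\ge au_{x-1}u_x'/u_x^2$.

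It follows that $\{\zeta:u_0\le a\}$ is an interval, which $u_0$ maps diffeomorphically onto $(1,a]$. With $p=u_0$ we have $\ell=a(1-u_{-1}/p)<a$ and $f'\ge au_{-1}/p^2=(a-\ell)/p>0$. Therefore
\[
\frac{\ell'}\ell\ge\frac{a-p}{p\ell}-\frac1p\ge\frac{a-p}{pa}-\frac1p=-\frac1a .
\]

(ii) Let $R_0=u+d$ and $R_{n+1}=R_n\circ T$. We claim that $\partial_dR_n>0$ and $\partial_uR_n\ge(1-a/u)\partial_dR_n$ for $u\ge a$. This is clear for $n=0$. Let $(\tilde A,\tilde B)$ be the gradient of $R_n$ at $(\tilde u,\tilde d)=T(u,d)$, and let $(A,B)$ be that of $R_{n+1}$ at $(u,d)$. Then
\begin{equation}\label{grad}
A=\tilde A-\tilde B\tilde d/\tilde u,\qquad B=A+a\tilde B/\tilde u .
\end{equation}
The induction hypothesis and $\tilde d\le d$ give $A\ge\tilde B(\tilde u-a-\tilde d)/\tilde u\ge\tilde B(u-a)/\tilde u$. Hence $B>0$ and $A\ge(1-a/u)B$, as claimed.

By Lemma~\ref{chart}, $R_n\to R$ together with its derivatives, so $\partial_uR\ge0$. The gradient of $R$ also satisfies \eqref{grad}. This gives $\partial_dR(u,0)=u/(u-a)>0$ for $u>a$, and it carries positivity backwards along each orbit.
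\end{proof}

For $0<p<q$ with $q\ge a$, the solution with consecutive values $p,q$ has limit $\hat R(p,q)=R(q,a(1-p/q))$. By (ii), $\hat R$ is strictly decreasing in $p$ and strictly increasing in $q$. We parametrize the pairs with $p\le a\le q$ by
\begin{equation}\label{ray}
p=a-\theta m,\qquad q=a+(1-\theta)m,\qquad\theta\in[0,1],\quad m>0 .
\end{equation}
For fixed $\theta$, both $\hat R(p,q)$ and $q-f(p)$ are strictly increasing in $m$, and the latter changes sign. So for every real $\theta$ there is exactly one front whose linear interpolation equals $a$ at $\theta$. Denote its limit by $1+P(\theta)$. The function $P>\delta$ is continuous and $1$-periodic. With $f(1)=1$, the pairs \eqref{ray} with $p\ge1$ satisfy
\begin{equation}\label{sign1}
\operatorname{sign}\big(\hat R(p,q)-1-P(\theta)\big)=\operatorname{sign}\big(q-f(p)\big).
\end{equation}
We define
\[
\lambda_-=\min P,\qquad\lambda_+=\max P .
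\]
Thus some law on $\Z$ solves $Q\equiv0$ if and only if $\lambda\in[\lambda_-,\lambda_+]$.

\subsection{The pinning interval is not a point}

\begin{proposition}\label{split}
For every $\delta>0$, the function $P$ is not constant.
\end{proposition}

\begin{proof}
Suppose that all fronts have the same limit $\beta>a$, and put $\varrho=\beta/a$. Let $K_+(z)$ be the point near $(\beta,0)$ with coordinates $U=\beta$ and $Z=z$. As $S$ is polynomial, the relation $K_+(\varrho z)=SK_+(z)$ extends $K_+$ to a nonconstant entire map. We show that it is bounded, in contradiction with Liouville's theorem.

\emph{Step 1.} From now on $(U,Z)$ are the coordinates at $(1,0)$. Let $D=\{K_-(\zeta):|\zeta|<\eps\}$, with $\eps$ so small that $\bar D$ lies in the chart and $u+d\neq0$ on $D$. Let $\Omega$ be the set of $z\ne0$ such that $K_+(\varrho^n\,\cdot)$ maps a neighborhood of $z$ into $D$ for some $n\ge0$. This set is open and $\varrho\Omega=\Omega$. By our assumption, $K_+$ maps some real interval into $D$. The identity theorem, applied to $U\circ K_+$, shows that $\Omega\neq\emptyset$.

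On $\Omega$ define the holomorphic function $\zeta(z)=a^nZ(K_+(\varrho^nz))$, for any large $n$. It satisfies $\zeta(\varrho z)=\zeta(z)/a$. Each point of $D$ has a single preimage under $S$, namely its image under $T$. Hence
\begin{equation}\label{match}
z\in\Omega,\quad|\zeta(z)|<\eps\quad\Longrightarrow\quad K_+(z)=K_-(\zeta(z)).
\end{equation}
The function $\zeta$ has no zero. Indeed, $\zeta(z)=0$ would give $K_+(\varrho^{-n}z)=(1,0)$ for all $n$, whereas $K_+(0)=(\beta,0)$.

\emph{Step 2.} Let $z_j\in\Omega$ tend to $z_*\notin\Omega$, with $z_*\neq0$. We claim that $\zeta(z_j)\to\infty$. If not, pass to a subsequence and choose $n$ such that $|\zeta(\varrho^nz_j)|\le\eps/2$ for all $j$. By \eqref{match}, $K_+(\varrho^nz_*)\in D$, and the function $U(K_+(\varrho^n\,\cdot))-1$ has zeros accumulating at $z_*$. It then vanishes near $z_*$, so $z_*\in\Omega$, a contradiction.

\emph{Step 3.} Put $g=1/\zeta$ on $\Omega$ and $g=0$ elsewhere in $\C\setminus\{0\}$. By Step 2, $g$ is continuous. Rad\'o's theorem \cite[Theorem 12.14]{Rud} states that a continuous function that is holomorphic off its zero set is holomorphic. So $g$ has a Laurent series. The relation $g(\varrho z)=ag(z)$ leaves a single term, $g(z)=g_jz^j$, with $\varrho^j=a$ and $g_j\ne0$. In particular $j\ge1$. Thus $\Omega=\C\setminus\{0\}$ and $\zeta(z)\to0$ as $z\to\infty$. By \eqref{match}, $K_+(z)\to(1,0)$ as $z\to\infty$, so $K_+$ is bounded.
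\end{proof}

\section{The effective potential}\label{s:pot}

In this section $\lambda>\delta$ and $\beta=1+\lambda$. Let $\Sigma_\theta$ be the set of laws with finite mean and $\bar F(\theta)=s^*$. The free energy is not convex. Nevertheless, fixing $\theta$ leaves a single minimizer, and this reduces the problem to one dimension.

\begin{proposition}\label{pot}
\emph{(i)} The free energy has a unique minimizer $\gamma_\theta$ on $\Sigma_\theta$. It has full support, it is continuous in $\theta$ for total variation, and $\gamma_{\theta+1}=\tau\gamma_\theta$. Its tails are exponential, locally uniformly in $\theta$.

\emph{(ii)} The function $\Phi$ is continuously differentiable on each interval $[n,n+1]$. Its one-sided derivatives at $\theta$ have the sign of $\lambda-P(\theta)$.
\end{proposition}

\begin{proof}
By translation we may take $\theta\in[0,1]$. For $q\in[a,\beta)$, Lemma~\ref{mono}(ii) gives a unique $\sigma(q)>0$ with $R(q,\sigma(q))=\beta$, and $\sigma$ is smooth and nonincreasing. Put $r(q)=q\sigma(q)/a$. Then $(\ln r)'\le1/q$, and
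\begin{equation}\label{sign2}
\operatorname{sign}\big(\hat R(p,q)-\beta\big)=\operatorname{sign}\big(q-p-r(q)\big).
\end{equation}

\emph{Step 1: the equation for a minimizer.} A minimizer $\mu$ exists by compactness. Suppose that $\mu(x)=0$, and take a finitely supported $\mu'\in\Sigma_\theta$ with $\mu'(x)>0$. Then
\[
\cE((1-\eps)\mu+\eps\mu')\le\cE(\mu)+C\eps+\mu'(x)\,\eps\ln\eps,
\]
which contradicts minimality for small $\eps$. So $\mu$ has full support. From \eqref{energy2},
\begin{equation}\label{EL}
\frac{\partial\cE}{\partial F(x)}=\ln\frac{a\,d_{x-1}}{u_xd_x}.
\end{equation}
The constraint involves only $F(0)$ and $F(1)$. It says that $(p,q)=(u_0,u_1)$ has the form \eqref{ray}, with $m=d_0$. Hence \eqref{rec} holds for $x\notin\{0,1\}$.

On the left, $(u_x)_{x\le0}$ is part of the front through $p$, so $ad_{-1}/p=\ell(p)$. On the right, $d_1=\sigma(q)$. Thus $m$ determines $\mu$, and
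\[
\frac{\partial\cE}{\partial F(0)}=\ln\frac{\ell(p)}m,\qquad\frac{\partial\cE}{\partial F(1)}=\ln\frac m{r(q)}.
\]
Varying $(F(0),F(1))$ in the direction $(-\theta,1-\theta)$ gives
\begin{equation}\label{G}
\ln m-\theta\ln\ell(a-\theta m)-(1-\theta)\ln r(a+(1-\theta)m)=0 .
\end{equation}

\emph{Step 2: uniqueness.} Consider the interval of values of $m$ on which $p>1$ and $q<\beta$. There the derivative in $m$ of the left side of \eqref{G} is at least
\[
\frac1m-\frac{\theta^2}a-\frac{(1-\theta)^2}q .
\]
This is positive, because $\theta m<a$ and $(1-\theta)m<q$. So \eqref{G} has one root $m(\theta)$, which is continuous by the implicit function theorem. Then $p$ and $q$ stay in compact subsets of $(1,a]$ and $[a,\beta)$. Therefore $u_{-1}<a<u_2$ uniformly in $\theta$, and \eqref{rec} gives uniform exponential tails. This proves (i).

\emph{Step 3: the derivative.} Let $\theta'\in[0,1]$ be close to $\theta$. Subtracting $(\theta'-\theta)m/\lambda$ from the values $F(0)$ and $F(1)$ of $\gamma_\theta$ produces a law in $\Sigma_{\theta'}$. So, uniformly in $\theta$,
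\[
\Phi(\theta')\le\Phi(\theta)+(\theta'-\theta)\,\frac m\lambda\ln\frac{r(q)}{\ell(p)}+O(|\theta'-\theta|^2).
\]
Exchanging $\theta$ and $\theta'$ shows that $\Phi'(\theta)=\frac m\lambda\ln(r/\ell)$.

By \eqref{G}, $m=\ell^\theta r^{1-\theta}$. If $r>\ell$, then $\ell\le m\le r$, with at least one strict inequality. Now \eqref{sign1} and \eqref{sign2} give $1+P(\theta)\le\hat R(p,q)\le\beta$, again with at least one strict inequality. So $\lambda>P(\theta)$. In the same way $r<\ell$ gives $\lambda<P(\theta)$, and $r=\ell$ gives $\lambda=P(\theta)$.
\end{proof}

Take $\lambda=\lambda_c$, which is larger than $\delta$. Then $\int_0^1\Phi'=w=0$. By Proposition~\ref{split}, $\lambda_c-P$ is not identically zero, so it takes both signs:
\begin{equation}\label{strict}
\lambda_-<\lambda_c<\lambda_+ .
\end{equation}
For $\lambda_-<\lambda<\lambda_+$ the derivative $\Phi'$ takes both signs, so $\Delta>0$. In that case the maximum in \eqref{Phi} is attained at two points where $P=\lambda$, and $\Delta$ is the difference between the free energies of two stationary laws on $\Z$. For all other $\lambda$, $\Phi$ is monotone and $\Delta=0$.

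\section{Long time behavior of the nonlinear process: proof of Theorem~\ref{thm1}}\label{s:nonlin}

\subsection{Stationary laws}
For $c>0$, let $u^c$ solve \eqref{rec} for $x\ge0$, with $u_{-1}=1$ and $u_0=1+c$. Its limit is $1+\Lambda(c)$, where $\Lambda(c)=R(1,c)-1\geq c$ is real analytic. The stationary laws on $\N$ correspond bijectively to the roots of $\Lambda(c)=\lambda$, through $c=\lambda\mu(0)$. Let $\theta(c)$ be the point at which the linear interpolation of $u^c$ equals $a$. It is continuous, and it tends to infinity as $c\to0$.

\begin{lemma}\label{shoot}
\emph{(i)} $\liminf_{c\to0}\Lambda(c)=\lambda_-$ and $\limsup_{c\to0}\Lambda(c)=\lambda_+$.

\emph{(ii)} $\Lambda(c)>P(\theta(c))$ for every $c>0$.

\emph{(iii)} $\Lambda$ is strictly increasing on $[\delta,\infty)$. For $c\le\delta$ we have $2\delta\Lambda<\Lambda^2\le3\delta\Lambda+2c$.
\end{lemma}

\begin{proof}
(i) The point $(1,c)$ has coordinates $U=1+O(c)$ and $Z=c+O(c^2)$. Write $c=a^{-n}\zeta$ with $\zeta\in[\eps/a,\eps]$, for a fixed small $\eps$. Then $T^n(1,c)$ has coordinates $(U,(a/U)^nZ)$. As $n\to\infty$, uniformly in $\zeta$,
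\begin{equation}\label{approach}
T^n(1,a^{-n}\zeta)\to K_-(\zeta).
\end{equation}
Now apply $R$. Every front passes through one of these points $K_-(\zeta)$.

(ii) We show that $u_{x+1}>f(u_x)$ whenever $u_x\le a$. This holds for $x=-1$. If it holds at $x$ and $u_{x+1}\le a$, then $u_x<f^{-1}(u_{x+1})$, and
\[
u_{x+2}>u_{x+1}+a-a\,f^{-1}(u_{x+1})/u_{x+1}=f(u_{x+1}).
\]
Apply \eqref{sign1} to the pair of values at which $u^c$ crosses $a$.

(iii) For $c\ge\delta$ we have $1+\Lambda(c)=\hat R(1,1+c)$, which is strictly increasing. Let $c\le\delta$. While $u_x\le a$ we have $d_x=a(1-u_{x-1}/u_x)\le\delta$, and afterwards $d_x$ decreases. So all the $d_x$ are at most $\delta$. Summing $u_{x+1}^2-u_x^2=2u_xd_x+d_x^2$ over $x\ge-1$ and using \eqref{rec}, we get
\[
\Lambda^2=2\delta\Lambda+2c+\sum_xd_x^2 .
\]
The last sum is at most $\delta\Lambda$.
\end{proof}

Parts (i) and (iii) give $2\delta\le\lambda_-$ and $\lambda_+\le3\delta$. By (ii), there is no stationary law for $\lambda\le\lambda_-$. Also by (ii), $\Lambda(c)>\lambda_+$ for arbitrarily small $c$. Combined with (i), this gives infinitely many roots when $\lambda_-<\lambda\le\lambda_+$, and a number of roots that tends to infinity as $\lambda\downarrow\lambda_+$. For $\lambda>\lambda_+$ there is a root, and all roots lie in a compact subset of $(0,\infty)$. They are finitely many by analyticity. Finally, $\Lambda\le3\delta+\sqrt{2\delta}$ on $(0,\delta]$, so the root is unique for larger $\lambda$. This proves Theorem~\ref{thm1}(iii).

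\subsection{Convergence}
Let $u_x(t)=1+\lambda F_t(x)$, and let $c>0$. By \eqref{mf}, the difference $z=u(t)-u^c$ solves
\begin{equation}\label{lin}
\dot z_x=az_{x-1}+(d^c_x-u_x-a)z_x+u_xz_{x+1}\quad(x\ge0),\qquad z_{-1}=0 .
\end{equation}
The number of sign changes of $z$ does not increase with time. Indeed, the solution is a limit of compositions of the maps
\[
z_x\mapsto z_x+haz_{x-1},\qquad z_x\mapsto(1+h(d^c_x-u_x-a))z_x,\qquad z_x\mapsto z_x+hu_xz_{x+1},
\]
as the time step $h$ tends to zero. None of these maps creates a sign change, and neither does a pointwise limit.

Suppose that $\Lambda(c)\ne\lambda$. At each time, $z_x\to\lambda-\Lambda(c)\neq0$ as $x\to\infty$. The number of sign changes is then finite, hence eventually constant. When $z_0\neq0$, its parity determines the sign of $z_0$. So $u_0(t)$ cannot oscillate across $1+c$ forever. Such values of $c$ are dense, and therefore $u_0(t)$ converges.

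Suppose that $u_0(t),\dots,u_x(t)$ converge. Since $\dot u_x$ is Lipschitz in $t$, it tends to zero, and \eqref{mf} shows that $u_{x+1}(t)$ converges. So $u(t)$ converges pointwise to a solution of \eqref{rec}. The limit is either the constant $1$ or some $u^c$ with $\Lambda(c)\le\lambda$. If $\lambda\le\lambda_-$, only the first case is possible. This is (i).

Let $\lambda>\lambda'>\lambda_-$. Choose $c'$ with $\Lambda(c')=\lambda'$, and $k$ with $u_k(0)\ge1+\lambda'$. The difference $u_x(t)-u^{c'}_{x-k}$ solves an equation of the form \eqref{lin} on $x\ge k$. Its initial values and its boundary values at $k-1$ are nonnegative, so it stays nonnegative. Hence the pointwise limit of $\mu_t$ has mass at least $\lambda'/\lambda$. Letting $\lambda'\uparrow\lambda$ proves (ii). With \eqref{strict}, the proof of Theorem~\ref{thm1} is complete. \qed

\section{The speed of the cloud: proof of Theorem~\ref{thm2}}\label{s:speed}

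\subsection{Existence and sign of the speed}
The \emph{shape} of the free system is its configuration modulo translations. It is an irreducible Markov chain. Let $X$ have law $\eta$, and let $V(\eta)$ be the variance of $X$. A direct computation gives
\[
\cL V\le C-2\lambda\operatorname{Cov}\big(X,F(X-1)\big).
\]
The conditional mean of $F(X-1)$ is at least $F(x)$ on $\{X>x\}$, and at most $F(x)/2$ on $\{X\le x\}$. Writing the covariance as $\sum_x\operatorname{Cov}(\mathbf 1_{X>x},F(X-1))$, we obtain
\[
\cL V\le C-\lambda\Gamma,\qquad\Gamma=\sum_xF(x)^2(1-F(x)).
\]
Since $\Gamma\ge(x_N-x_1)/N^3$, Foster's criterion shows that the shape is positive recurrent. Its stationary law $\nu$ satisfies $\nu(\Gamma)\le C$. Decomposing the trajectory into excursions of the shape gives $\bar x(t)/t\to v_N$ and $(x_N(t)-x_1(t))/t\to0$ almost surely.

Let $e=(\eta,\eta')$ run over the transitions modulo translations, and let $\bar e=(\eta',\eta)$. Put $J(e)=\nu(\eta)\cL(\eta,\eta')$. Then $v_N=\sum_eJ(e)(\bar x(\eta')-\bar x(\eta))$. The function $g=\ln\pi-\ln\nu-\bar x\ln\rho_N$ depends only on the shape. Its increments are bounded, because stationarity gives $\nu(\eta)\le CN\nu(\eta')$. Hence $\sum_eJ(e)(g(\eta')-g(\eta))=0$, as one sees by truncating $g$. By detailed balance for $\pi$, this reads
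\begin{equation}\label{EP}
v_N\ln\rho_N=\frac12\sum_e\big(J(e)-J(\bar e)\big)\ln\frac{J(e)}{J(\bar e)}\ \ge0 .
\end{equation}
If the right side vanishes, then $J$ is symmetric. In that case $v_N=0$, and $\pi/\nu$ is constant, so $\rho_N=1$. Thus $v_N$ has the sign of $\ln\rho_N$.

\subsection{Outside the pinning interval}
We have $\sum_eJ(e)\le CN$ and $|\ln\rho_N|\le CN$. The inequality $(s-t)\ln(s/t)\ge2(s-t)^2/(s+t)$, \eqref{EP} and Cauchy--Schwarz give
\[
\sum_e|J(e)-J(\bar e)|\le CN|v_N|^{1/2}.
\]
For a transition $e=(\eta,\eta')$ across the bond $(x,x+1)$, put $\phi(e)=Q_x(\eta)$ if the jump is to the left and $\phi(e)=-Q_x(\eta)$ otherwise. Then $|\phi|\le C$ and $|\phi(e)+\phi(\bar e)|\le C/N$. Therefore
\begin{align*}
2N\,\nu\Big(\sum_xQ_x^2\Big)&=2\sum_eJ(e)\phi(e)\\
&=\sum_e(J(e)-J(\bar e))\phi(e)+\sum_eJ(\bar e)(\phi(e)+\phi(\bar e))\le CN|v_N|^{1/2}+C .
\end{align*}
Suppose that $v_N\to0$ along a subsequence. By Markov's inequality, there are configurations along which $\Gamma$ is bounded and $\sum_xQ_x^2\to0$. The bound on $\Gamma$ makes them tight once they are centered at their medians. Any limit is a law on $\Z$ with $Q\equiv0$, so $\lambda\in[\lambda_-,\lambda_+]$. This proves (i).

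\subsection{Inside the pinning interval}
Let $\lambda_-\le\lambda\le\lambda_c$, so that $v_N>0$. For $\lambda_c<\lambda\le\lambda_+$ the argument is the same with left and right exchanged. Put
\[
A_\theta=\bigcup_{\theta-1\le\theta'\le\theta}\Sigma_{\theta'},\qquad\text{so that}\qquad\{\bar F(\theta)\ge s^*\}=\bigcup_{j\ge0}\tau^{-j}A_\theta .
\]
The set $A_\theta$ is confined and $\sum_{j\geq0}\rho_N^{-j}\le C$. By Lemma~\ref{lap}(i) and the definition of $\Delta$, locally uniformly in $\theta$,
\begin{equation}\label{left}
\pi\big(\bar F(\theta)\ge s^*\big)\le C\pi(A_\theta)\le e^{-N(\Phi(\theta)-\Delta)+o(N)}.
\end{equation}

\emph{Step 1: a bound along any path.} Let $\xi^0,\dots,\xi^n=\tau\xi^0$ be configurations, each one jump away from the previous one. We claim that
\begin{equation}\label{path}
\frac1{v_N}\le\sum_{i=1}^n\frac{\pi(\eta:\eta\preceq\xi^i)}{\pi(\xi^i)} .
\end{equation}
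We first show that the $i$-th term bounds the mean time needed to reach $\{\eta\succeq\xi^i\}$ from $\xi^{i-1}$. This time is zero if $\xi^i\preceq\xi^{i-1}$. Otherwise, suppress all jumps that leave $\{\eta\preceq\xi^i\}$. These are rightward jumps, so by Lemma~\ref{comp} the restricted chain stays below the free one. It is irreducible, and it is reversible for the restriction of $\pi$, which has finite mass. Apply Kac's formula for the mean return time to $\xi^i$, and keep only the excursions that begin with the jump to $\xi^{i-1}$. This jump has rate at least one. So the mean hitting time of $\xi^i$ from $\xi^{i-1}$ is at most the $i$-th term of \eqref{path}.

By monotonicity and the strong Markov property, the mean time to reach $\{\eta\succeq\tau^j\xi^0\}$ from $\xi^0$ is at most $j$ times the sum in \eqref{path}. By then $\bar x$ has advanced by at least $j$. Fatou's lemma gives \eqref{path}.

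\emph{Step 2: lower bound on $v_N$.} Choose a partition of $[0,1]$ so fine that the distribution functions of consecutive laws $\gamma_\theta$ are within $1/N$. Join each rounding $[\gamma_\theta]_N$ to the next one by single jumps, keeping the distribution function between the minimum and the maximum of theirs. Then erase loops. This gives a path from $[\gamma_0]_N$ to $\tau[\gamma_0]_N$. All its configurations are supported in $[-C\ln N,C\ln N]$, so its length is $e^{o(N)}$.

Each $\xi^i$ on the path satisfies $\|F_{\xi^i}-F_{\gamma_\theta}\|\le2/N$ for some $\theta\in[0,1]$. Lemma~\ref{lap}(ii) gives $\pi(\xi^i)\ge e^{-N\Phi(\theta)-o(N)}$. The masses of $\gamma_\theta$ at the sites $1$ and $2$ are bounded below. So every $\eta\preceq\xi^i$ has $\bar F_\eta(\theta+C/N)\ge s^*$. By \eqref{left} and the continuity of $\Phi$, each term of \eqref{path} is at most $e^{N\Delta+o(N)}$. Hence $v_N\ge e^{-N\Delta-o(N)}$.

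\emph{Step 3: upper bound on $v_N$.} Since $v_N\le C$, we may assume that $\Delta>0$. Choose $\theta'<\theta$ with $\Phi(\theta)-\Phi(\theta')=\Delta$. Start the free system from $\xi=[\gamma_{\theta'}]_N$. This configuration is supported in $[-L,L]$ for an integer $L=O(\ln N)$, and $\bar F_\xi(\theta)\ge s^*$ for large $N$. Let $H$ be the first time at which $x_N\ge N^2$. A jump changes $\bar F(\theta)$ by at most $1/N$. So by time $H$ the system has visited $B=B_1\cup B_2$, where
\[
B_1=\{s^*-1/N\le\bar F(\theta)<s^*\},\qquad B_2=\{\bar F(\theta)\ge s^*,\ x_N\ge N^2\}.
\]
Compactness gives $\liminf_N\inf_{B_1}\cE\ge\Phi(\theta)$. Each configuration in $B_2$ is a left translate of one in $A_\theta$ with $M\ge N$, and the free energy of the latter tends to infinity with $N$. Lemma~\ref{lap} therefore yields $\pi(B)/\pi(\xi)\le e^{-N\Delta+o(N)}$.

By reversibility, the probability of being in $B$ at any fixed time is at most $\pi(B)/\pi(\xi)$. After entering $B$, the system spends there a mean time at least $1/(CN)$ during the next unit of time. Hence
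\[
\mathbb P(H\le t)\le CN(t+1)e^{-N\Delta+o(N)},\qquad\text{and so}\qquad\E H\ge e^{N\Delta-o(N)}.
\]
A configuration with $x_N=y$ lies below $\tau^{y+L}\xi$. By Lemma~\ref{comp}, the successive times that $x_N$ needs to advance by $N^2+L$ dominate independent copies of $H$. Thus $v_N\le(N^2+L)/\E H\le e^{-N\Delta+o(N)}$. The positivity of $\Delta$ was shown in Section~\ref{s:pot}, so (ii) is proved.

\subsection{The reflected system}
By Lemma~\ref{comp}, the system \eqref{model} dominates the free one. If $\lambda\le\lambda_c$, it therefore stops visiting the origin after a finite time. From then on it moves as a free system, with speed $v_N$.

Let $\lambda>\lambda_c$, and let $N$ be so large that $\rho_N<1$. Start \eqref{model} with all particles at $L$. This configuration has stationary probability proportional to $\rho_N^L$. If $\mathrm{gap}$ denotes the spectral gap, the total variation distance to $\pi^N$ at time $t$ is at most $C_N\,\rho_N^{-L/2}e^{-t\,\mathrm{gap}}$, with $C_N$ independent of $L$. At time $t=L/(2|v_N|)$ the free system is near $L/2$, so this distance tends to one as $L\to\infty$. Hence $\mathrm{gap}\le|v_N\ln\rho_N|$, and (iii) follows from (ii). \qed

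\section{Equilibrium and uniform propagation of chaos: proofs of Theorems~\ref{thm3} and~\ref{thm4}}\label{s:eq}

For $\lambda>\lambda_c$, let $\cM_\lambda$ be the set of minimizers of $\cE=\cE_\lambda$ among laws on $\N$. It is nonempty by compactness. As in Step 1 of the proof of Proposition~\ref{pot}, minimizers have full support, so by \eqref{EL} they are stationary laws. In particular they have exponential tails.

Apply Lemma~\ref{lap}(ii) to the rounding of a minimizer. Apply Lemma~\ref{lap}(i) to the laws at distance at least $\eps$ from $\cM_\lambda$, on which $\inf\cE>\min\cE$ by compactness. We obtain
\begin{equation}\label{conc}
\inf_{\mu\in\cM_\lambda}\|F^N-F_\mu\|\to0\quad\text{in $\pi^N$-probability.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Assume that the convergence is uniform in time, and let $\mu_0$ be a stationary law. If $\lambda\le\lambda_c$, the particles escape and $\|F^N_t-F_0\|\to1$ as $t\to\infty$, a contradiction. So $\lambda>\lambda_c$. Letting $t\to\infty$ and then $N\to\infty$ shows that $F^N\to F_0$ in $\pi^N$-probability. Only one law can have this property.

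Conversely, assume that there is a unique stationary law, with distribution function $F^*$. Then $\lambda>\lambda_+$. Fix $\mu_0$ and $\eps>0$. In view of \eqref{finite} and Theorem~\ref{thm1}(ii), it suffices to find $t_0$ such that
\begin{equation}\label{goal}
\limsup_N\ \sup_{t\ge t_0}\E\|F^N_t-F^*\|\le4\eps .
\end{equation}

\emph{Upper bound on $F^N_t$.} The system started with all particles at $0$ lies below ours, and it is stochastically increasing in time. Apply \eqref{finite} and Theorem~\ref{thm1}(ii) to it at a large time $t_0$. This gives $\E\sup_x(F^N_t-F^*)^+\le\eps+o(1)$, uniformly in $t\ge t_0$.

\emph{Lower bound on $F^N_t$.} Let $c^*$ be the only root of $\Lambda=\lambda$. By analyticity, $\Lambda$ is strictly increasing just to the left of $c^*$. Further to the left it stays bounded away from $\lambda$, by Lemma~\ref{shoot}(i). So we can choose $\lambda'\in(\lambda_+,\lambda)$, with $\lambda'\ge(1-\eps)\lambda$, at which the stationary law is again unique and its distribution function is within $\eps$ of $F^*$.

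Let $N'=\lceil N\lambda'/\lambda\rceil$, and choose $k$ with $F_0(k)>\lambda'/\lambda$. Let $Y$ be the system \eqref{model} with parameters $(N',\lambda')$, started from its stationary law shifted by $k$. With probability tending to one, at least $N'$ of our particles start in $[0,k]$. On that event, Lemma~\ref{comp} gives a coupling with $NF^N_t\ge N'F^Y_t$ for all $t$. Hence $F^N_t\ge F^Y_t-\eps$.

The law of $Y_0$ is stationary for the system reflected at $k$, which dominates $Y$. So $Y_s\preceq Y_0$ in law, and by monotonicity $Y_{t_0+s}\preceq Y_{t_0}$ in law. By \eqref{conc}, the empirical measure of $Y_0$ has a deterministic limit. Using \eqref{finite} and Theorem~\ref{thm1}(ii) at $\lambda'$, we get $\E\|F^Y_{t_0}-F^*\|\le2\eps+o(1)$ if $t_0$ is large. Therefore $\E\sup_x(F^*-F^N_t)^+\le3\eps+o(1)$, uniformly in $t\ge t_0$. This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
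\emph{Step 1: minimizers are ordered.} Let $\lambda<\lambda'$, and let $F$ and $F'$ be the distribution functions of elements of $\cM_\lambda$ and $\cM_{\lambda'}$. Convexity of $s\ln s$ gives
\[
\cE_\lambda(F\vee F')+\cE_\lambda(F\wedge F')\le\cE_\lambda(F)+\cE_\lambda(F'),
\]
so $\cE_\lambda(F\vee F')\le\cE_\lambda(F')$. By \eqref{energy2}, $\cE_{\lambda'}-\cE_\lambda$ is strictly decreasing in each value of the distribution function. If $F\vee F'\neq F'$, it follows that $\cE_{\lambda'}(F\vee F')<\cE_{\lambda'}(F')$, which is impossible. Hence $F\le F'$.

Let $c_-(\lambda)\le c_+(\lambda)$ be the extreme values of $c=\lambda\mu(0)$ on $\cM_\lambda$, a finite set when $\lambda>\lambda_+$ and in general a compact one. We have shown that $c_+(\lambda)<c_-(\lambda')$. Suppose that $\lambda_n\to\lambda>\lambda_c$, and that minimizers at $\lambda_n$ have parameters $c_n\to c>0$. They then converge with uniformly exponential tails, so their limit belongs to $\cM_\lambda$.

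Let $\mathcal J=\{\lambda>\lambda_c:c_-(\lambda)<c_+(\lambda)\}$. Off $\mathcal J$ there is a single minimizer $\mu^\lambda$. It is continuous in $\lambda$, and by \eqref{conc} it is the limit of the empirical measure. At a point of $\mathcal J$ the two one-sided limits are distinct and ordered, so their means differ.

For $\lambda\in\mathcal J$, Rolle's theorem puts a critical point of $\Lambda$ in $(c_-(\lambda),c_+(\lambda))$. These intervals are disjoint and $\Lambda$ is analytic, so $\mathcal J$ is locally finite in $(\lambda_c,\infty)$. It is bounded by Theorem~\ref{thm1}(iii).

\emph{Step 2: the distance from the origin.} Let $\mu\in\cM_\lambda$. We compare it with two other laws. First shift $\mu$ by one, and move the fraction $\eps=1/(ea)$ of the mass at $1$ back to $0$. Since $W'\le\ln a$, minimality gives
\[
0\le w+\mu(0)\,\eps\ln(a\eps)=w-\mu(0)/(ea).
\]
Next move all the mass of $\mu$ on $\{1,2,\dots\}$ one step to the left. Since $\mu(1)\le a\mu(0)$, minimality gives
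\[
0\le(\mu(0)+\mu(1))\ln2-W(\mu(0))\le(1+a)\mu(0)-(1-\mu(0))w .
\]
As $\lambda\downarrow\lambda_c$, the parameter $c$ is therefore of the same order as $w$, that is, as $\lambda-\lambda_c$.

Write $c=a^{-n}\zeta$ as in \eqref{approach}. The points $T^n(1,c)$ stay in a compact subset of $\{0<u<a,\ d>0\}$. By \eqref{rec}, $\mu(x)\le Ce^{-|x-n|/C}$. The mean of $\mu$ is thus $n+O(1)$, which is the stated formula.

\emph{Step 3: infinitely many transitions.} Suppose that $\mathcal J$ does not meet some interval $(\lambda_c,\lambda')$. On this interval $c_-=c_+$ is continuous, and by Step 2 it tends to zero as $\lambda\downarrow\lambda_c$. It then takes all small positive values, so $\Lambda(c)>\lambda_c$ for all small $c$. This contradicts Lemma~\ref{shoot}(i), because $\lambda_-<\lambda_c$. Hence $\mathcal J$ is an infinite sequence decreasing to $\lambda_c$.
\end{proof}

\begin{thebibliography}{99}
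\bibitem{AAD} L. Andreis, A. Asselah and P. Dai Pra. Ergodicity of a system of interacting random walks with asymmetric interaction. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55 (2019), 590--606. arXiv:1702.02754.
\bibitem{AL} S. Aubry and P. Y. Le Daeron. The discrete Frenkel--Kontorova model and its extensions. \emph{Physica D} 8 (1983), 381--422.
\bibitem{Ban} S. Banerjee. Metastability and sharp propagation-of-chaos thresholds for mean-field interacting diffusions on the circle. arXiv:2610.08755 (2026).
\bibitem{BdH} A. Bovier and F. den Hollander. \emph{Metastability: a potential-theoretic approach}. Springer, 2015.
\bibitem{CC} S. Chan-ashing and Q. Cormier. Metastable confinement of particle systems near linearly stable McKean--Vlasov equilibria. arXiv:2610.13655 (2026).
\bibitem{DGPS} M. G. Delgadino, R. S. Gvalani, G. A. Pavliotis and S. A. Smith. Phase transitions, logarithmic Sobolev inequalities, and uniform-in-time propagation of chaos for weakly interacting diffusions. \emph{Comm. Math. Phys.} 401 (2023), 275--323.
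\bibitem{DM} E. I. Dinaburg and A. E. Mazel. Layering transition in SOS model with external magnetic field. \emph{J. Stat. Phys.} 74 (1994), 533--563.
\bibitem{HM} A. Hoffman and J. Mallet-Paret. Universality of crystallographic pinning. \emph{J. Dynam. Differential Equations} 22 (2010), 79--119.
\bibitem{HPS} H. J. Hupkes, D. Pelinovsky and B. Sandstede. Propagation failure in the discrete Nagumo equation. \emph{Proc. Amer. Math. Soc.} 139 (2011), 3537--3551.
\bibitem{JM} B. Jourdain and F. Malrieu. Propagation of chaos and Poincar\'e inequalities for a system of particles interacting through their CDF. \emph{Ann. Appl. Probab.} 18 (2008), 1706--1736.
\bibitem{JR} B. Jourdain and J. Reygner. Propagation of chaos for rank-based interacting diffusions and long time behaviour of a scalar quasilinear parabolic equation. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 1 (2013), 455--506.
\bibitem{Kee} J. P. Keener. Propagation and its failure in coupled systems of discrete excitable cells. \emph{SIAM J. Appl. Math.} 47 (1987), 556--572.
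\bibitem{MMPW} V. Malyshev, M. Menshikov, S. Popov and A. Wade. Dynamics of finite inhomogeneous particle systems with exclusion interaction. \emph{J. Stat. Phys.} 190 (2023), 184.
\bibitem{Mat} H. Matano. Convergence of solutions of one-dimensional semilinear parabolic equations. \emph{J. Math. Kyoto Univ.} 18 (1978), 221--227.
\bibitem{Mon} P. Monmarch\'e. Long-time propagation of chaos and exit times for metastable mean-field particle systems. Preprint (2025).
\bibitem{PP} S. Pal and J. Pitman. One-dimensional Brownian particle systems with rank-dependent drifts. \emph{Ann. Appl. Probab.} 18 (2008), 2179--2207.
\bibitem{Rey} J. Reygner. Chaoticity of the stationary distribution of rank-based interacting diffusions. \emph{Electron. Commun. Probab.} 20 (2015).
\bibitem{Rud} W. Rudin. \emph{Real and complex analysis}, third edition. McGraw-Hill, 1987.
\bibitem{Smi} J. Smillie. Competitive and cooperative tridiagonal systems of differential equations. \emph{SIAM J. Math. Anal.} 15 (1984), 530--534.
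\bibitem{Top} D. M. Topkis. Minimizing a submodular function on a lattice. \emph{Oper. Res.} 26 (1978), 305--321.
\bibitem{Ush} S. Ushiki. Sur les liaisons-cols des syst\`emes dynamiques analytiques. \emph{C. R. Acad. Sci. Paris S\'er. A} 291 (1980), 447--449.
\bibitem{YS} S. Yasodharan and R. Sundaresan. Large-time behaviour and the second eigenvalue problem for finite-state mean-field interacting particle systems. \emph{Adv. in Appl. Probab.} 55 (2023), 85--125.
\end{thebibliography}

\end{document}
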